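# Sharper Distortion Bounds for Participatory Budgeting with Three Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider participatory budgeting (PB) with divisible funds and $\ell_1$ costs, where the outcome must be chosen from the votes of three random voters. Goyal, Sakshuwong, Sarmasarkar and Goel proved that their randomized Nash bargaining scheme has distortion between $1.38$ and $1.66$. We give a deterministic aggregation rule, the interpolated median, with distortion at most $1.46$. We also prove that every three-sample mechanism has distortion above $1.427$, so this rule is within $0.033$ of the best possible. For randomized Nash bargaining we show that the distortion lies between $1.451$ and $3/2$. The proofs need no computer search. The exact constants remain open.

## 1 Introduction

In participatory budgeting, residents decide how public money is divided among projects. A full election can be slow and expensive, so it is useful to know how good a budget can be found by consulting only a few people.

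We use the model of Goyal et al. [7]. Votes and outcomes are points of the unit simplex, and a voter's cost is the $\ell_1$ distance from her vote to the outcome. The *distortion* of a mechanism is the worst-case ratio of its expected social cost to the optimal social cost.

Returning one random vote gives distortion $2$ [1, 7]. The main theorem of [7] is that three random votes give distortion at most $1.66$. Their mechanism $\mathfrak n_{\rm rand}$ lets two voters bargain, uses the third vote as the disagreement point, and resolves the remaining ties at random. They also prove a lower bound of $1.38$ for $\mathfrak n_{\rm rand}$ and ask for the gap to be closed. We know of no later improvement of either bound.

### 1.1 Our Contributions

The *interpolated median* $\mathfrak m$ starts from the coordinatewise median of the three votes. It then moves in a straight line toward their coordinatewise maximum or minimum until the allocations sum to one. Our results are as follows.

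| Distortion of | Bounds in [7] | This paper |
|---|---|---|
| the best three-sample mechanism | $\le 1.66$ | in $(1.427,\ 1.46]$ (Theorems 4 and 10) |
| $\mathfrak n_{\rm rand}$ | in $(1.38,\ 1.66]$ | in $(1.451,\ 1.5]$ (Theorems 5 and 9) |
| Nash bargaining with arbitrary ties | in $(1.38,\ 1.80]$ | $\ge 1.528$ (Theorem 5) |

The last two rows show that the way ties are resolved affects the distortion of Nash bargaining. Theorem 4 also shows that no two-sample mechanism beats $2$. In [7] this was proved for convex combinations of the two votes.

Our main tool is a decomposition of each vote into *swaps*. A swap drops one dollar of the optimal budget and funds another dollar in its place. We charge the excess cost of the outcome to the swaps of the sampled voters, and bound the expected charge of a swap in terms of three probabilities. A correlation inequality then shows that the worst values of these probabilities cannot occur for all swaps at once.

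### 1.2 Related Work

Fain et al. [3] introduced sequential deliberation by Nash bargaining. They bound its stationary distortion by $1.208$ on median graphs, and by $4/3$ on the simplex when every vote funds a single project. Tu and Goel [8] study an anchored version on the line. Fain et al. [4] introduced pessimistic distortion, which reduces the analysis to a fixed number of voters. The bound $1.66$ in [7] comes from applying that method to six voters and solving 1244 bilinear programs.

We do not use pessimistic distortion. We do take from [7] the description of bargaining outcomes by the Venn diagram of three votes, and the idea of spreading the outcome proportionally over its cells. Our lower-bound instances are randomized relatives of their instance for Random Dictator. Viewing a budget as a set of dollars goes back to knapsack voting [6].

The rule $\mathfrak m$ is one way of breaking ties in the utilitarian rule [5, 6], applied to the sample. Carmel and Krauthgamer [2] prove dimension-free guarantees for 1-median problems from large uniform samples. Such asymptotic bounds do not address three samples.

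### 1.3 Future Directions

We have not determined the optimal three-sample distortion or the distortion of $\mathfrak n_{\rm rand}$. The remaining gaps are below $0.033$ and $0.049$. Our analysis treats swaps one at a time, and using dependence between the swaps of different voters may narrow both gaps. Several rounds of deliberation also remain to be analyzed.

### 1.4 Roadmap

Section 2 gives the model and Section 3 introduces swaps. Section 4 describes the outcomes of the two schemes and proves the lower bounds. Section 5 develops the charging argument, which Sections 6 and 7 apply to $\mathfrak n_{\rm rand}$ and $\mathfrak m$. Four polynomial estimates are in the appendix.

## 2 Model and Preliminaries

There are $m$ projects. The set of budgets is $\mathbb B=\{z\in\mathbb R_{\ge0}^m:\sum_j z_j=1\}$, and a profile consists of votes $v_1,\dots,v_n\in\mathbb B$. We normalize the social cost as
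$$\mathrm{sc}(z)=\frac1{2n}\sum_{i=1}^n\|v_i-z\|_1,\qquad \mathrm{OPT}=\min_{z\in\mathbb B}\mathrm{sc}(z).$$

### 2.1 Distortion

A *$k$-sample mechanism* draws $k$ votes independently and uniformly from the profile. It maps them, possibly at random, to a budget $z$. It may know $m$ and $n$, but nothing else about the profile. Its distortion is the supremum of $\mathbb E[\mathrm{sc}(z)]/\mathrm{OPT}$ over all $m$, $n$ and profiles with $\mathrm{OPT}>0$. When $\mathrm{OPT}=0$ all votes coincide, and the schemes below return that vote.

### 2.2 Model of preference aggregation

Let $a,b,c$ be the sampled votes. Write $\mathrm{lo},\mathrm{med},\mathrm{hi}$ for their coordinatewise minimum, median and maximum. The *excess* is $e=1-\sum_j\mathrm{med}_j$. We call $e\ge0$ **Case 1** and $e<0$ **Case 2**. All schemes below return $\mathrm{med}$ when $e=0$.

**Nash bargaining.** We use the description in [7, §4] of the outcomes when $a$ and $b$ bargain with disagreement point $c$. Start from $\mathrm{med}$.

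- In Case 1, each $v\in\{a,b\}$ adds a total of $e/2$, with at most $(v_j-\mathrm{med}_j)_+$ going to project $j$.
- In Case 2, each $v\in\{a,b\}$ removes a total of $|e|/2$, with at most $(\mathrm{med}_j-v_j)_+$ coming from project $j$.

The class of all such schemes is $\mathcal N$, and its distortion is the supremum over its members. In $\mathfrak n_{\rm rand}$, each bargainer's amounts are random, with expectations proportional to the stated caps. Our results hold for every such randomization.

**Definition 1.** The *interpolated median* $\mathfrak m$ returns
$$\mathrm{med}+e\,\frac{\mathrm{hi}-\mathrm{med}}{\|\mathrm{hi}-\mathrm{med}\|_1}\quad\text{if }e>0,\qquad \mathrm{med}+e\,\frac{\mathrm{med}-\mathrm{lo}}{\|\mathrm{med}-\mathrm{lo}\|_1}\quad\text{if }e<0.$$

Since $\sum_j\mathrm{lo}_j\le1\le\sum_j\mathrm{hi}_j$, this is a budget between $\mathrm{lo}$ and $\mathrm{hi}$. It therefore respects any project costs that the votes respect.

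## 3 The Space of Swaps

Let $\Omega=[m]\times[0,1)$, with Lebesgue measure $|\cdot|$. We identify a nonnegative vector $z$ with the set $\{(j,h):h<z_j\}$, so budgets have measure one. Let $p(\omega)$ be the fraction of votes containing $\omega$. Then $p(j,h)$ is nonincreasing in $h$, and
$$\mathrm{sc}(z)=1-\int_z p .$$
For a function $f:\Omega\to[0,1]$ we likewise put $\mathrm{sc}(f)=1-\int fp$.

Choose a level $\ell$ with $|\{p>\ell\}|\le1\le|\{p\ge\ell\}|$. Both sets consist of initial segments, so some budget $o$ lies between them. This budget is optimal.

A vote $a$ *deviates* at $\omega$ if $\omega\in a\triangle o$. The fraction $q(\omega)$ of votes deviating at $\omega$ equals $1-p(\omega)$ on $o$ and $p(\omega)$ elsewhere. Put $r_a=|o\setminus a|=|a\setminus o|$. For a uniformly random vote $a$,
$$\mathrm{OPT}=\mathbb E[r_a]=\int_o q=\int_{\Omega\setminus o}q. \tag{1}$$

A *swap* of $a$ is a pair $(\omega,\omega')\in(o\setminus a)\times(a\setminus o)$. Let $\mu_a$ be the product measure on these pairs divided by $r_a$, with $\mu_a=0$ if $r_a=0$. Both marginals of $\mu_a$ are Lebesgue measure. We attach the following numbers to a swap:

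- $x\ge y$ are the larger and smaller of $q(\omega)$ and $q(\omega')$;
- $\sigma=1-x-y=p(\omega)-p(\omega')$;
- $\pi$ is the fraction of votes that deviate at both $\omega$ and $\omega'$.

The choice of $o$ gives $\sigma\ge0$, and clearly $0<\pi\le y$. Moreover,
$$\mathrm{sc}(a)-\mathrm{OPT}=\int\sigma\,d\mu_a. \tag{2}$$

Let $\nu$ be the distribution that picks a voter $a$ with probability proportional to $r_a$, and then a uniform swap of $a$. For every function $\Phi$ of the voter and the swap,
$$\mathbb E_a\int\Phi\,d\mu_a=\mathrm{OPT}\cdot\mathbb E_\nu[\Phi]. \tag{3}$$

If deviations at the two ends of a swap were independent, we would have $\pi=xy$. The next lemma says that $\pi$ cannot typically be much smaller.

**Lemma 2.** Let $\rho=\sqrt{xy/\pi}$. Then $\mathbb E_\nu[\rho]\le1$.

*Proof.* A pair in $o\times(\Omega\setminus o)$ is a swap of exactly a $\pi$ fraction of the votes. By (3) and (1),
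$$\mathbb E_\nu[r_a\rho^2]=\frac1{\mathrm{OPT}}\iint_{\pi>0}\pi\cdot\frac{q(\omega)q(\omega')}{\pi}\,d\omega\,d\omega'\le\mathrm{OPT}.$$
Also $\mathbb E_\nu[1/r_a]=\Pr[r_a>0]/\mathrm{OPT}\le1/\mathrm{OPT}$. The Cauchy–Schwarz inequality gives the claim. ∎

## 4 Overview of the Schemes and Lower Bounds

### 4.1 Outcomes as averages of trades

For a sample $a,b,c$, let
$$P_a=a\setminus(b\cup c),\qquad R_a=(b\cap c)\setminus a.$$
Define the sets for $b$ and $c$ symmetrically. Since $\mathrm{med}=(a\setminus P_a)\cup R_a$, we have $|P_a|-|R_a|=e$. For $\theta_a\in[0,1]$, put
$$f_a=\begin{cases}\mathbf 1_a-\theta_a\mathbf 1_{P_a}+\mathbf 1_{R_a}&\text{in Case 1},\\ \mathbf 1_a-\mathbf 1_{P_a}+\theta_a\mathbf 1_{R_a}&\text{in Case 2}.\end{cases}$$
Thus $a$ trades dollars that only she wants for dollars that both other voters want. We set $\theta_a=1$ if $e=0$, and otherwise use the following values. All sums over $v$ run over the three sampled votes.

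| | $e>0$ | $e<0$ |
|---|---|---|
| $\mathfrak n_{\rm rand}$ | $\lvert R_a\rvert/\lvert P_a\rvert$ | $\lvert P_a\rvert/\lvert R_a\rvert$ |
| $\mathfrak m$ | $\sum_v\lvert R_v\rvert/\sum_v\lvert P_v\rvert$ | $\sum_v\lvert P_v\rvert/\sum_v\lvert R_v\rvert$ |

For $\mathfrak n_{\rm rand}$, each $f_v$ has integral $1$. For $\mathfrak m$, the three $\theta_v$ are equal and the three integrals sum to $3$.

**Lemma 3.** For either scheme, the outcome $z$ satisfies $\mathbb E[\mathrm{sc}(z)]\le\frac13\mathbb E\big[\sum_v\mathrm{sc}(f_v)\big]$.

*Proof.* Fix the sample. Let $f=(f_a+f_b)/2$ for $\mathfrak n_{\rm rand}$, and $f=(f_a+f_b+f_c)/3$ for $\mathfrak m$.

In Case 1, $z_j$ lies in $[\mathrm{med}_j,\mathrm{hi}_j]$. The function $f(j,\cdot)$ is $1$ below this interval, constant inside it, and $0$ above it. By the definitions of the schemes, its integral is $\mathbb E[z_j]$. The concave function $u\mapsto\int_0^u p(j,h)\,dh$ lies above its chord on the interval, so
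$$\mathbb E\int_0^{z_j}p(j,h)\,dh\ge\int_0^1 f(j,h)\,p(j,h)\,dh.$$
Case 2 is the same with the interval $[\mathrm{lo}_j,\mathrm{med}_j]$. Summing over $j$ gives $\mathbb E[\mathrm{sc}(z)]\le\mathrm{sc}(f)$. Over a random sample, the three quantities $\mathrm{sc}(f_v)$ have the same expectation. ∎

### 4.2 Lower bounds

Our instances have $N$ *core* projects and $N^2$ *fringe* projects. Fix a rational $q\in(0,1)$. Each voter drops $qN$ core projects, selects $qN$ fringe projects, and gives $1/N$ to each kept or selected project. In the *uniform instance* there is one voter for each such choice. We let $N\to\infty$ through values for which all sizes are integers.

Suppose that each core project is dropped by a $q$ fraction of voters, and that fringe selections are uniform. Then the uniform budget on the core shows that $\mathrm{OPT}\le q$. Also
$$\mathrm{sc}(z)\ge1-(1-q)\,\mathrm{core}(z)-q/N,\qquad \mathrm{core}(z):=\sum_{j\text{ in the core}}\min(z_j,1/N).$$
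Therefore
$$\frac{\mathrm{sc}(z)}{\mathrm{OPT}}\ge1+\frac{1-q}{q}\big(1-\mathrm{core}(z)\big)-\frac1N. \tag{4}$$

**Theorem 4.** Every three-sample mechanism has distortion at least $451/316>1.427$. Every two-sample mechanism has distortion at least $2$.

*Proof.* Let $k\in\{2,3\}$. Take the uniform instance, with the core placed at a uniformly random $N$-subset of the projects. It suffices to bound the expected ratio over this choice.

The sample divides the projects into $2^k$ cells, according to which votes fund them. Let cell $S$ contain $Nn_S$ projects, of which $Nc_S$ are in the core. Condition on the sample and on all the $c_S$. By permutation symmetry, each project in $S$ is in the core with probability $c_S/n_S$. Hence, for any $\ell\in[0,1]$, the conditional expectation of $\mathrm{core}(z)$ is at most
$$\ell+\sum_S(c_S-\ell n_S)_+. \tag{5}$$

Consider a cell funded by exactly $i$ of the votes. By the law of large numbers, $c_S\to(1-q)^iq^{k-i}$ in probability. The fringe part $n_S-c_S$ tends to $0$ if $i\ge2$, to $q$ if $i=1$, and to infinity if $i=0$. Put
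$$w=(1-q)q^{k-1},\qquad \ell=\frac{w}{q+w},\qquad \bar e=q^k+kw.$$
Cells with $i\le1$ contribute nothing to (5) in the limit, so (5) tends to $\ell+(1-\ell)(1-\bar e)$. By bounded convergence and (4), the distortion is at least
$$1+\frac{(1-q)\,\bar e}{q+w}.$$
For $k=3$ and $q=3/8$ this is $451/316$. For $k=2$ it is $2-q$, and we let $q\to0$. ∎

**Theorem 5.** $\mathrm{Distortion}(\mathfrak n_{\rm rand})>1.451$ and $\mathrm{Distortion}(\mathcal N)\ge1.528$.

*Proof.* Both instances have $q=2/5$. In both, $\mathrm{med}$ spends $o(1)$ on the fringe. Outcomes give at most $1/N$ to each project, so $1-\mathrm{core}(z)$ is the total spent on the fringe.

For $\mathfrak n_{\rm rand}$, split the core into two halves. Each voter picks a half and drops four fifths of it. There is again one voter for each choice of dropped and selected projects. In each of three events, the limits in probability are as follows.

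| Halves picked | Probability | $e$ | Fringe part of $P_a$ | Core part of $P_a$ |
|---|---|---|---|---|
| all the same | $1/4$ | $0.448$ | $0.4$ | $0.064$ |
| $b$ and $c$ differ | $1/2$ | $0.32$ | $0.4$ | $0$ |
| only $a$ differs | $1/4$ | $0.32$ | $0.4$ | $0.32$ |

In expectation, voter $a$ spreads $e/2$ proportionally over $P_a$, and $b$ does likewise over $P_b$. The expected fringe spending therefore tends to
$$\frac14\cdot0.448\cdot\frac{25}{29}+\frac12\cdot0.32+\frac14\cdot0.32\cdot\frac59>0.3009.$$
By (4), the distortion exceeds $1+1.5\cdot0.3009>1.451$.

For $\mathcal N$, take the scheme in which each bargainer fills the available projects in decreasing order of index. Use the uniform instance, with the fringe at the highest indices. Then $e\to3q^2-2q^3=0.352$. Each bargainer has $0.4-o(1)$ available on the fringe, so the whole excess goes there. By (4), the distortion is at least $1+1.5\cdot0.352=1.528$. ∎

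## 5 Bounding Distortion Through Swaps

Fix $\kappa\in(0,1/2]$ and put $\tau=1/2-\kappa$. Let $\varepsilon=0$ for $\mathfrak n_{\rm rand}$ and $\varepsilon=1$ for $\mathfrak m$. For a swap, define
$$B=\frac{\sigma+\kappa}{2}+\frac{(x-1/2)^2}{4\kappa}$$
and
$$F=\sigma+\frac{(1-4\tau)\big(x(1-x)^2+y(1-y)^2\big)+\tau^2(1+\sigma)}{4\kappa}-(\sigma+\pi)^2B-\varepsilon\,\frac{\sigma^2(\sigma+\pi)(x+y-2\pi)}{6\kappa}. \tag{6}$$

**Lemma 6.** For either scheme, $\mathbb E[\mathrm{sc}(z)]/\mathrm{OPT}\le1+\mathbb E_\nu[F]$.

*Proof.* **Step 1: charging the cost to swaps.** Fix the sample. For each sampled vote $v$, put $t_v=\tau+\kappa\theta_v\le1/2$. Let $\ell_v=t_v$ in Case 1 and $\ell_v=1-t_v$ in Case 2. Then
$$\sum_v\ell_v\int(f_v-\mathbf 1_v)=0.$$
Indeed, for $\mathfrak n_{\rm rand}$ each integral vanishes. For $\mathfrak m$ the $\ell_v$ are equal and the integrals sum to zero. Consequently
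$$\sum_v\mathrm{sc}(f_v)=\sum_v\mathrm{sc}(v)+\int g,\qquad g=\sum_v(f_v-\mathbf 1_v)(\ell_v-p).$$

Call a point *single* if exactly one of the three sampled votes deviates there, and *double* if exactly two do. The function $g$ vanishes at all other points. At a single or double point, exactly one sampled vote $v$ disagrees with the other two, and only its term contributes to $g$.

Call $o$ the *heavy* side and $\Omega\setminus o$ the *light* side in Case 1. Exchange the names in Case 2. Every swap has one end on each side. With $\theta=\theta_v$, $t=t_v$ and $q=q(\omega)$, substitution gives these values of $g$ in both cases.

| | light side | heavy side |
|---|---|---|
| single point | $\theta(q-t)$ | $q+t-1$ |
| double point | $t-q$ | $\theta(1-q-t)$ |

Let $\chi=g$ at single points, $\chi=g/2$ at double points, and $\chi=0$ elsewhere. This shares $g$ equally among the deviating votes. By (2) and the marginals of $\mu_v$,
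$$\sum_v\big(\mathrm{sc}(f_v)-\mathrm{OPT}\big)=\sum_v\int\big(\sigma+\chi(\omega)+\chi(\omega')\big)\,d\mu_v. \tag{7}$$
We call the integrand the *charge* of the swap.

**Step 2: bounding a charge.** We repeatedly use
$$\theta(w-\kappa\theta)\le\frac{w^2}{4\kappa}\qquad(\theta,w\in\mathbb R). \tag{8}$$
Put $\alpha(q)=(q-\tau)^2/(4\kappa)$ and $\beta(q)=(1-q-\tau)^2/(8\kappa)$. Then
$$\chi\le\alpha(q)\ \text{ at single points},\qquad \chi\le\beta(q)\ \text{ at double points}. \tag{9}$$
For the table entries with a factor $\theta$, this is (8). For the other two, use $q+t-1\le(q-\tau)-\kappa$ and $t-q\le(1-q-\tau)-\kappa$, and then (8) with $\theta=1$.

In two situations the charge is smaller than (9) suggests.

*(i) Both ends are single.* Both ends then use the $\theta$ of the vote that owns the swap. If $q$ is the deviation probability at the light end, the charge equals $(1-\theta)(t-q)$. Since $q\ge y$ and $t=1/2-\kappa(1-\theta)$, inequality (8) bounds the charge by
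$$\frac{(1/2-y)^2}{4\kappa}=\sigma+\alpha(x)+\alpha(y)-B.$$
We save $B$.

*(ii) The scheme is $\mathfrak m$, one end is single, and the other is double.* Both ends again use the same $\theta$. Let $q$ and $q'$ be the deviation probabilities at the single and the double end, and put $w=(2q+1-q')/3-\tau$. If the single end is light, then $\chi(\omega)+\chi(\omega')=\frac32\theta(w-\kappa\theta)$. If it is heavy, this sum is $q+t-1+(t-q')/2\le\frac32(w-\kappa)$. In either case (8) bounds the sum by
$$\frac{3w^2}{8\kappa}=\alpha(q)+\beta(q')-\frac{\sigma^2}{12\kappa}.$$
We save $\sigma^2/(12\kappa)$.

**Step 3: averaging.** Fix $a$ and one of its swaps, and draw $b$ and $c$. An end with deviation probability $q$ is single with probability $(1-q)^2$ and double with probability $2q(1-q)$. The bound (9) for that end therefore has expectation
$$(1-q)^2\alpha(q)+2q(1-q)\beta(q)=\frac{(1-4\tau)\,q(1-q)^2+\tau^2(1-q)}{4\kappa}.$$

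A random vote deviates at neither end with probability $\sigma+\pi$, and at exactly one end with probability $x+y-2\pi$. So both ends are single with probability $(\sigma+\pi)^2$. One end is single and the other double with probability $2(\sigma+\pi)(x+y-2\pi)$.

Subtracting the expected savings shows that the expected charge is at most $F$. The lemma now follows from Lemma 3, (7) and (3). ∎

Write $F_0$ for the expression (6) with $\pi$ replaced by $0$.

**Lemma 7.** If $\kappa\ge1/3$, then $F\le F_0$.

*Proof.* Fix $x$ and $y$. For $0\le\pi\le y$ we have $x+y-2\pi\ge0$, and so
$$\frac{\partial F}{\partial\pi}\le(\sigma+\pi)\Big(\frac{\sigma^2}{3\kappa}-2B\Big).$$
This is at most $0$, because $2B\ge\sigma\ge\sigma^2$. ∎

The largest values of $F$ thus occur when $\pi$ is small. Lemma 2 limits how often this happens, and the following criterion makes use of it.

**Lemma 8.** Let $\kappa\ge1/3$. Suppose that positive constants $T,\gamma,D,\eta,K$ and an interval $I=[\sigma_1,\sigma_2]\subset[0,1]$ satisfy the following for all swaps.

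- (a) $F_0\le T+\gamma$ if $\sigma\in I$, and $F_0\le T-\gamma$ if $\sigma\notin I$.
- (b) $F_0-\eta\sigma xy\le T+\gamma-D$ if $\sigma\in I$.
- (c) $F\le F_0-K\sigma\pi$ if $\sigma\in I$.
- (d) $KD/\eta\ge32\gamma/27$ and $D\ge\gamma\big(2-\sqrt{(1-\sigma_2)/2}\big)$.

Then $\mathbb E_\nu[F]\le T$.

*Proof.* By Lemma 2, it suffices to prove $F\le T+\gamma(\rho-1)$ for every swap. For $\sigma\notin I$ this follows from (a) and Lemma 7.

Let $\sigma\in I$ and put $\xi=K/(\eta\rho^2)$. Then (c) reads $F\le F_0-\xi\eta\sigma xy$.

If $\xi\le1$, a convex combination of (a) and (b), followed by (d), gives
$$F\le T+\gamma-\xi D\le T+\gamma-\frac{32\gamma}{27\rho^2}.$$
This suffices, since $\rho/2+\rho/2+32/(27\rho^2)\ge2$ by the AM–GM inequality.

If $\xi>1$, then (b) gives $F\le T+\gamma-D$. Since $\pi\le y$, we have $\rho^2\ge x\ge(1-\sigma_2)/2$. So (d) gives $D\ge\gamma(2-\rho)$, as required. ∎

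To check (a) and (b), put $\delta=(x-y)/2$. We will use the identities
$$xy=\frac{(1-\sigma)^2}4-\delta^2,\qquad x-\frac12=\delta-\frac\sigma2,\qquad x(1-x)^2+y(1-y)^2=\sigma^2(1-\sigma)+(1+3\sigma)xy. \tag{10}$$

## 6 Distortion of $\mathfrak n_{\rm rand}$

**Theorem 9.** $\mathrm{Distortion}(\mathfrak n_{\rm rand})\le3/2$.

*Proof.* Take $\kappa=1/2$. We verify the conditions of Lemma 8 with
$$T=0.5,\quad\gamma=0.0175,\quad D=0.034,\quad\eta=1.5,\quad K=0.92,\quad I=[0.42,\,0.72].$$
Substituting (10) into (6) gives
$$\begin{aligned}
80F_0&=10+90\sigma-30\sigma^2-50\sigma^3-10\sigma^4+40\big[\sigma^3\delta-(1+3\sigma+\sigma^2)\delta^2\big],\\
80(F_0-\eta\sigma xy)&=10+60\sigma+30\sigma^2-80\sigma^3-10\sigma^4+40\big[\sigma^3\delta-(1+\sigma^2)\delta^2\big].
\end{aligned}$$
Maximize over real $\delta$ and use $1+\sigma^2\ge2\sigma$. The two lines are then at most, respectively,
$$\begin{aligned}
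h_1(\sigma)&=10+90\sigma-30\sigma^2-50\sigma^3-10\sigma^4+2\sigma^5,\\
h_2(\sigma)&=10+60\sigma+30\sigma^2-80\sigma^3-10\sigma^4+5\sigma^5.
\end{aligned}$$
Appendix A shows that $h_1\le41.4$ on $I$, that $h_1\le38.6$ on $[0,1]\setminus I$, and that $h_2\le38.68$ on $I$. Dividing by $80$ gives (a) and (b).

For (c), we have $F=F_0-(2\sigma\pi+\pi^2)B$, and $2B\ge\sigma+1/2\ge0.92$ on $I$.

For (d), $KD/\eta>0.0208>32\gamma/27$ and $\gamma(2-\sqrt{0.14})<0.029<D$.

Lemmas 6 and 8 complete the proof. ∎

## 7 Distortion of the Interpolated Median

The additional saving (ii) in Lemma 6 gives our main upper bound.

**Theorem 10.** $\mathrm{Distortion}(\mathfrak m)\le1.46$.

*Proof.* Take $\kappa=3/8$. We verify the conditions of Lemma 8 with
$$T=0.46,\quad\gamma=0.012,\quad D=0.0195,\quad\eta=1,\quad K=0.75,\quad I=[0.44,\,0.71].$$
Substituting (10) into (6) gives
$$\begin{aligned}
288F_0&=27+315\sigma-78\sigma^2-296\sigma^3+80\sigma^4+96\big[2\sigma^3\delta-(1+3\sigma+2\sigma^2)\delta^2\big],\\
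288(F_0-\sigma xy)&=27+243\sigma+66\sigma^2-368\sigma^3+80\sigma^4+96\big[2\sigma^3\delta-(1+2\sigma^2)\delta^2\big].
\end{aligned}$$
Maximize over real $\delta$ and use $1+2\sigma^2\ge2\sqrt2\,\sigma$. Since $96/(3+2\sqrt2)<17$ and $96/(2\sqrt2)<34$, the two lines are at most, respectively,
$$\begin{aligned}
h_3(\sigma)&=27+315\sigma-78\sigma^2-296\sigma^3+80\sigma^4+17\sigma^5,\\
h_4(\sigma)&=27+243\sigma+66\sigma^2-368\sigma^3+80\sigma^4+34\sigma^5.
\end{aligned}$$
Appendix A shows that $h_3\le135.936$ on $I$, that $h_3\le129.024$ on $[0,1]\setminus I$, and that $h_4\le130.32$ on $I$. Dividing by $288$ gives (a) and (b).

For (c), expand (6) in $\pi$:
$$F_0-F=\sigma\pi\left[\frac{17}{24}+\frac\sigma9+\frac43\Big((x-\tfrac12)^2-(\sigma-\tfrac12)^2\Big)\right]+\pi^2\Big(B-\frac89\sigma^2\Big).$$
On $I$ we have $B\ge3/16+\sigma/2\ge8\sigma^2/9$, so the last term is nonnegative. If $\sigma\ge1/2$, then $x\le1-\sigma\le1/2$, and the difference of squares is nonnegative. If $0.44\le\sigma<1/2$, that difference is at least $-0.0036$. The square bracket is therefore at least $17/24+0.44/9-0.0048>0.75$.

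For (d), $KD/\eta=0.014625>32\gamma/27$. Also $\sqrt{0.145}>0.38$, so $\gamma(2-\sqrt{0.145})<0.01944<D$.

Lemmas 6 and 8 complete the proof. ∎

## 8 Conclusion

Two random votes cannot give distortion below $2$. With three, the optimal distortion lies between $1.427$ and $1.46$, and the upper bound is achieved by a deterministic rule that runs in time linear in the number of projects. Randomized Nash bargaining has distortion between $1.451$ and $1.5$, which is strictly better than Nash bargaining with arbitrary tie-breaking.

## References

1. E. Anshelevich and J. Postl. Randomized social choice functions under metric preferences. *Journal of Artificial Intelligence Research*, 58:797–827, 2017.
2. A. Carmel and R. Krauthgamer. Coresets for $k$-means: When does uniform sampling suffice? arXiv:2610.31491, 2026.
3. B. Fain, A. Goel, K. Munagala and S. Sakshuwong. Sequential deliberation for social choice. *WINE*, 177–190, 2017.
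4. B. Fain, A. Goel, K. Munagala and N. Prabhu. Random dictators with a random referee: Constant sample complexity mechanisms for social choice. *AAAI*, 2019.
5. R. Freeman, D. M. Pennock, D. Peters and J. Wortman Vaughan. Truthful aggregation of budget proposals. *Journal of Economic Theory*, 193:105234, 2021.
6. A. Goel, A. K. Krishnaswamy, S. Sakshuwong and T. Aitamurto. Knapsack voting for participatory budgeting. *ACM Transactions on Economics and Computation*, 7(2), 2019.
7. M. Goyal, S. Sakshuwong, S. Sarmasarkar and A. Goel. Low sample complexity participatory budgeting. *ICALP*, LIPIcs 261, 70:1–70:20, 2023.
8. S. Tu and A. Goel. Anchored sequential deliberation. arXiv:2609.16673, 2026.

## A Appendix: The Polynomial Estimates

On $[0,1]$, the inequalities $\sigma^3\le\sigma^2\le\sigma$ give
$$\begin{aligned}
h_1''&=-60-300\sigma-120\sigma^2+40\sigma^3\le-60,\\
h_2''&=60-480\sigma-120\sigma^2+100\sigma^3\le60-480\sigma,\\
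h_3''&=-156-1776\sigma+960\sigma^2+340\sigma^3\le-156,\\
h_4''&=132-2208\sigma+960\sigma^2+680\sigma^3\le132-568\sigma.
\end{aligned}$$
So each polynomial has $h''\le-60$ on its interval $I$. By Taylor's theorem, $h\le h(\sigma_0)+h'(\sigma_0)^2/120$ on $I$ for any $\sigma_0\in I$. We use the following points.

| | $\sigma_0$ | $h(\sigma_0)$, rounded up | $\lvert h'(\sigma_0)\rvert$, rounded up | Bound on $I$ | Required |
|---|---|---|---|---|---|
| $h_1$ | $0.57$ | $41.359$ | $0.72$ | $41.37$ | $41.4$ |
| $h_2$ | $0.62$ | $38.647$ | $0.90$ | $38.66$ | $38.68$ |
| $h_3$ | $0.58$ | $135.877$ | $2.15$ | $135.92$ | $135.936$ |
| $h_4$ | $0.625$ | $130.263$ | $1.69$ | $130.29$ | $130.32$ |

At the endpoints of the intervals,
$$h_1(0.42)<38.52,\quad h_1(0.72)<38.29,\quad h_3(0.44)<128.57,\quad h_3(0.71)<128.79.$$
Both $h_1$ and $h_3$ are concave on $[0,1]$ and larger at $\sigma_0$ than at either endpoint of $I$. Outside $I$, each is therefore at most its value at the nearer endpoint. This gives $h_1\le38.6$ and $h_3\le129.024$ on $[0,1]\setminus I$. ∎
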